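\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lead}[1]{\medskip\emph{#1}}

\begin{document}
\title{Exact synchronizability of growing community networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this Letter, we determine the large-size behavior of the smallest nonzero Laplacian eigenvalue $\lambda_1$ of a scale-free network with $N$ nodes and $n$ communities, where each new node brings $m$ internal edges and on average $mC$ external ones. Zhou \emph{et al.} observed numerically that $\lambda_1\propto C$ in this model. We prove that $\lambda_1/C\to 2mn\kappa_m/(n-1)$ throughout the range $1/N\ll C\ll1$. Here $\kappa_m<1$ is the mean conductance of one edge in series with two independent infinite Barab\'asi-Albert trees. For every fixed $0<C\le1$, we prove that $\lambda_1$ has a deterministic limit, and we give a variational formula and explicit bounds for it. For $m=3$ and $n=5$, this limit equals $4-2\sqrt3$ on the whole interval $0.24\le C<1/3$, and it jumps at $C=1/3$.
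\end{abstract}

\maketitle

Whether coupled oscillators can keep a common rhythm depends on the network that connects them \cite{Review}. For identical oscillators, the master stability function reduces this question to the extreme eigenvalues of the network Laplacian \cite{WC,PCB}. These eigenvalues are easy to compute for a given network. They are much harder to predict for sparse networks with widely varying degrees, such as the Barab\'asi-Albert (BA) network \cite{BA}.

Communities create bottlenecks and so lower the smallest nonzero eigenvalue $\lambda_1$. Zhou, Zhao, Chen, Yan and Wang \cite{Zhou} introduced a growing model with a tunable ratio $C$ of external to internal edges. They found $\lambda_1\propto C$ numerically, gave no coefficient, and omitted the proof. Later analyses of modular networks treat the slow eigenvector as constant on each community \cite{Huang}, or assume large degrees \cite{Dense}. The closest work at bounded mean degree is the nonrigorous replica calculation of Kawamoto and Kabashima \cite{KK}. For two-block random regular graphs, it gives a closed form in which $\lambda_1$ rises and then sticks to the edge of the spectral band. Rigorous work gives mixing times for configuration models with communities \cite{Mixing}, and lower bounds on the expansion and spectral gap of preferential attachment graphs without communities \cite{Expansion}. To our knowledge, neither the sharp coefficient of the linear law nor the existence of a limit for $\lambda_1$ has been established for a growing community network. We obtain both for the model of Ref.~\cite{Zhou}.

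The model has $n\ge2$ communities, each starting as a complete graph on $m_0$ core nodes. Fix an integer $m$ with $2\le m<m_0$, and let $m'=mC$ with $0<C\le1$. At time $t$ each community has $t$ nodes, and in the next step each receives one more. A new node sends $m$ edges into its own community and $X$ edges to the rest of the network, where $X\in\{\lfloor m'\rfloor,\lfloor m'\rfloor+1\}$ has mean $m'$. Each target is drawn from the eligible nodes with probability proportional to its degree $k_v$ at time $t$. We take the draws to be independent and keep repeated edges. Growth stops at $t=N_c$, so $N=nN_c$. We write $u\to v$ for an edge sent by $u$ to the older node $v$, and set
\begin{equation}
\begin{gathered}
q=m+X,\qquad \bar m=m+m',\qquad M=\lfloor\bar m\rfloor,\qquad \omega=\frac1{n-1},\\
r=\frac1{\sqrt M},\qquad c=1-r,\qquad \alpha=\frac cr=\sqrt M-1,\qquad
\lambda_*=\alpha^2=Mc-\alpha .
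\end{gathered}
\end{equation}

Next, place identical oscillators on the nodes, with dynamics $\dot{\mathbf x}^i=\mathbf F(\mathbf x^i)-\sigma\sum_jL_{ij}\mathbf H(\mathbf x^j)$. The Laplacian $L$ of the undirected network has eigenvalues $0=\lambda_0\le\lambda_1\le\dots\le\lambda_{N-1}$. Synchronizability is measured by $\lambda_1$ when the stable region is unbounded \cite{WC}, and by the eigenratio $\lambda_{N-1}/\lambda_1$ when it is bounded \cite{PCB}.

As shown below, the neighborhood of a uniformly chosen node converges to an infinite random tree $\cT_C$ with root $o$. For $C=0$ this is the local limit of the BA network \cite{BBCS}. The \emph{degree-biased BA tree} is obtained by reweighting the law of $\cT_0$ by $k_o/2m$. Make every edge a unit resistor, let $R$ and $R'$ be the resistances from the root to infinity in two independent degree-biased BA trees, and define
\begin{equation}
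\kappa_m=\E\,\frac1{1+R+R'} .
\end{equation}
All limits below are in probability as $N\to\infty$, with $n$, $m$ and $m_0$ fixed.

\lead{Theorem 1.} If $C\to0$ and $CN\to\infty$, then for $1\le i\le n-1$,
\begin{equation}\label{law}
\frac{\lambda_i}{C}\to\frac{2mn}{n-1}\,\kappa_m ,\qquad\text{where}\qquad
\Big[1+\frac1m+\frac1{(m-1)^2}\Big]^{-1}\le\kappa_m\le\frac{m+1}{m+2}.
\end{equation}

An eigenvector that is constant on each community would give Eq.~(\ref{law}) with $\kappa_m$ replaced by 1. That approximation therefore stays wrong as $C\to0$, and for $m=3$ it is too large by a factor between $5/4$ and $19/12$. The reason is that the current through an external edge must also spread into the two communities.

For the second result, call $\varphi$ a \emph{local function} if $\varphi_v$ is a bounded function of the ball of some fixed radius around $v$, including its community labels and edge directions.

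\lead{Theorem 2.} For fixed $0<C\le1$ we have $\lambda_n\to\lambda_*$ and
\begin{equation}\label{limit}
\lambda_1\to\Lambda(C)=\min\bigg\{\lambda_*,\ \inf_\varphi
\frac{\E\sum_{v\sim o}(\varphi_v-\varphi_o)^2}{2\,\mathrm{Var}\,\varphi_o}\bigg\},
\end{equation}
where $\varphi$ runs over the local functions on $\cT_C$ with positive variance. Moreover, $\Lambda(C)\le2mnC/(n-1)$, and $\Lambda(C)\ge\lambda$ for every $\lambda\in(0,\lambda_*]$ such that
\begin{equation}\label{crit}
F(\lambda):=\E\Big[q-c\,\frac{(m-\omega X)^2+(1-\omega^2)X}{qc-\lambda}\Big]\ge0 .
\end{equation}
In particular, $\Lambda(C)=\lambda_*$ whenever $F(\lambda_*)\ge0$.

\medskip
We now prove both theorems. Lemmas 1 and 2 describe the network. Lemmas 3 to 5 show that its growth pushes all but $n$ eigenvalues up to $\lambda_*$. The remaining eigenvalues can then be computed locally.

We write $x\lesssim y$ for $x=O(y)$, and ``whp'' for ``with probability tending to one.'' Throughout, $C$ is either fixed or tends to zero, and Lemmas 1 and 2(i) also hold at $C=0$. Let
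\[
\cE(f)=\langle f,Lf\rangle=\sum_{u\to v}|f_u-f_v|^2,\qquad
\|f\|_k^2=\sum_vk_v|f_v|^2,\qquad \|f\|_*^2=\sum_v|f_v|^2/k_v ,
\]
with core edges directed arbitrarily. Each node sends a bounded number of edges, and $|f_v|^2\le2|f_u|^2+2|f_u-f_v|^2$. Hence, in spite of the hubs,
\begin{equation}\label{norm}
\|f\|_k^2\lesssim\cE(f)+\|f\|^2\lesssim\|f\|_k^2 .
\end{equation}
Let $t_v$ be the birth time of $v$ and $V_a(t)$ the total degree of community $a$. Fix $\delta>0$, and put $t_0=\lceil\delta N_c\rceil$, $\eta=1/(10m)$ and $D_1=\exp[(\ln N)^{1/3}]$.

\lead{Lemma 1.} Whp the following hold, and (a) fails with probability smaller than any power of $N$.

(a) $|V_a(t)-2\bar mt|\lesssim t^{1/2}\ln^2N$ for all $a$ and $t$.

(b) $k_v(t)\lesssim(t/t_v)^{1/2}\ln^6N$ for all $v$ and $t$.

(c) Every node with $t_v\le N^\eta$ has $k_v(t_0)>D_1$.

(d) In a subgraph with at most $\sqrt{\ln N}$ edges and minimum degree at least 2, every node of degree at least 3 has $t_v\le N^\eta$. There are at most $\exp[(\ln\ln N)^4]$ cycles of length at most $(\ln\ln N)^2$.

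\noindent In addition, $N^{-1}\sum_vk_v^{3/2}$ is bounded in probability.

\lead{Proof.} (a) Let $V=\sum_aV_a$. Then $V-2n\bar mt$ is a martingale with bounded steps. The drift of $V_a-V_b$ equals $V_a-V_b$ times
\[
m'\Big[\sum_{d\ne a,b}\frac1{V-V_d}+\frac{V-V_a-V_b}{(V-V_a)(V-V_b)}\Big].
\]
Since every $V_d\ge2mt-O(1)$ and $m'\le m$, this factor lies between 0 and $1/(2t)+O(t^{-2})$. Azuma's inequality bounds the martingale parts by $O(t^{1/2}\ln N)$ with the stated probability, and Gronwall's inequality costs a further factor $\ln t$.

(b) Put $T=\lceil\ln^5N\rceil$. The number of edges that $v$ receives in a step is a sum of independent Bernoulli variables. For $t\ge T$, while (a) holds, its mean is at most $k_v\tau_t$ with a deterministic $\tau_t=[1+O(t^{-1/2}\ln^2N)]/(2t)$. Start at $t'=\max(t_v,T)$ with $s_{t'}=1/k_v(t')$, and set $1+1/s_{t+1}=(1+\tau_t)(1+1/s_t)$. Then $s_{t+1}+\tau_t(e^{s_{t+1}}-1)\le s_t$, so $\exp[s_tk_v(t)]$, killed when (a) fails, is a supermartingale. As $1/s_t\lesssim k_v(t')(t/t')^{1/2}$, the ratio $k_v(t)/[k_v(t')(t/t')^{1/2}]$ has a uniform exponential tail. Also $k_v(t')\lesssim1$ if $t_v\ge T$, and $k_v(t')\lesssim T$ otherwise. This gives (b) and the moment bound.

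(c) The first internal edge of the new node in community $a$ hits $v\in a$ with probability $k_v/V_a$. Thus each step after time $N^\eta$ multiplies the mean of $1/(k_v-1)$ by at most $1-1/V_a\le1-1/(5mt)$. It follows that $\Pr[k_v(t_0)\le D_1]\lesssim D_1N^{-(1-\eta)/(5m)}=o(N^{-\eta})$.

(d) While (b) holds, a given draw of $u$ hits $v$ with conditional probability at most $(\ln N)^{O(1)}(t_ut_v)^{-1/2}$. Multiply these bounds and sum over birth times. A node of degree $d\ge2$ in the subgraph contributes $\sum_tt^{-d/2}\lesssim\ln N$, and only $O(N^{-\eta/2})$ if $d\ge3$ and $t_v>N^\eta$. There are $j^{O(j)}$ shapes with $j$ edges. So the expected number of offending subgraphs is $N^{-\eta/2+o(1)}$, and that of cycles of length at most $j$ is $(\ln N)^{O(j)}$. Markov's inequality finishes the proof. $\square$

\lead{Lemma 2.} (i) For fixed $C$, the empirical law of the balls of any fixed radius converges to that of a random rooted tree $\cT_C$.

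(ii) If $CN\to\infty$, any two communities are joined by $(1+o(1))2m'\omega N_c$ edges. If also $C\to0$, the empirical law of the two sides of such an edge converges, to any fixed depth, to that of two independent degree-biased BA trees with no further external edge.

\lead{Proof.} We use a product formula of the kind known for BA networks \cite{BR}. Take a finite directed forest. Place its nodes in given communities at distinct times $x_vN_c\ge\delta N_c$, with each edge pointing to its older end. Prescribe the number $q_v$ of edges sent by $v$, its final degree $k_v$, and the draw that creates each of the $J$ forest edges. Let $\ell_v$ be the number of edges received by $v$ that are not in the forest. The probability of this event is
\begin{equation}\label{forest}
N_c^{-J}\prod_v\Pr(q=q_v)\,\bigg\{\prod_v\frac{(k_v-1)!\,x_v^{q_v/2}(1-\sqrt{x_v})^{\ell_v}}{(q_v-1)!\,\ell_v!}
\prod_{u\to v}\frac{w_{uv}}{2\bar m\sqrt{x_u}}+o(1)\bigg\},
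\end{equation}
where $w_{uv}=1$ for internal edges and $w_{uv}=\omega$ for external ones.

To see this, also fix the times $y_iN_c$ at which $v$ receives its edges, so that its degree is prescribed at all times. By Lemma 1(a), up to factors $1+o(1)$, a forest edge $u\to v$ has conditional probability $w_{uv}k_v(t)/(2\bar mt)$, and any other arrival at $v$ has conditional probability $k_v(t)/(2t)$. The steps without an arrival contribute
\[
\exp\Big[-\int_{x_v}^1\frac{k_v(yN_c)}{2y}\,dy\Big]=x_v^{q_v/2}\prod_i\sqrt{y_i}.
\]
The degrees at the arrivals multiply to $(k_v-1)!/(q_v-1)!$. Each of the $\ell_v$ unordered free times gives $\int_{x_v}^1dy/(2\sqrt y)=1-\sqrt{x_v}$, and coinciding times contribute $O(1/N)$ inside the braces. This proves Eq.~(\ref{forest}).

(i) By the moment bound and H\"older's inequality, any $\varepsilon N$ nodes have total degree $O(\varepsilon^{1/3}N)$. Hence all but an arbitrarily small fraction of the balls avoid short cycles, nodes of very large degree, and nodes born before $\delta N_c$ for small $\delta$. The other balls have finitely many types. Summing Eq.~(\ref{forest}) over birth times gives a convergent Riemann sum for the mean frequency of each type. The variance tends to zero, because Eq.~(\ref{forest}) factorizes over disjoint balls and only $O(N)$ pairs of such balls intersect.

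(ii) By Lemma 1(a), the conditional means of the numbers of new edges between two communities sum to $(1+o(1))2m'\omega N_c$. The conditional variances sum to $O(CN)$, which gives the count.

Now let $C\to0$. Compare Eq.~(\ref{forest}) for two trees joined by one external edge $u\to v$ with its value for the separate trees at $C=0$. Let $d_u,d_v$ be the degrees without that edge. The node $u$ gains a factor $m'\sqrt{x_u}\,d_u/m$, the node $v$ gains $d_v$, and the edge gives $\omega/(2mN_c\sqrt{x_u})$. The product is
\[
\frac{2m'\omega}{N_c}\cdot\frac{d_u}{2m}\cdot\frac{d_v}{2m},
\]
which does not depend on the birth times. The constraint $x_v<x_u$ disappears when both directions of the edge are counted. So the mean frequencies are those of two independent degree-biased BA trees. They sum to one as $\delta\to0$, so other configurations are negligible. Disjoint configurations again factorize, and the expected number of intersecting pairs of given types with distinct external edges is $O(C^2N)$. Each count therefore has variance $o(C^2N^2)$. $\square$

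\lead{Lemma 3.} Let $B$ be a connected set of noncore nodes that spans at most one cycle, a double edge counting as a cycle. If $f$ vanishes outside $B$, then $\cE(f)\ge\lambda_*\|f\|^2$. If $B$ spans a tree, then $\cE(f)\ge\lambda_*\|f\|^2+\alpha f_v^2$ for each $v\in B$.

\lead{Proof.} Assign each edge inside $B$ to one of its ends, so that no node is assigned two edges. In a tree, leave $v$ unassigned. Consider an edge $u\to w$ with $u\in B$. If it is assigned to $w$, use $(f_u-f_w)^2\ge cf_u^2-\alpha f_w^2$, which holds because $(1-c)(1+\alpha)=1$. If $w\notin B$, use the lower bound $cf_u^2$. Drop all other edges. A node that is assigned an incoming edge collects a coefficient of at least $Mc-\alpha=\lambda_*$. One that is assigned an outgoing edge collects at least $(M-1)c\ge\lambda_*$. An unassigned node collects at least $Mc=\lambda_*+\alpha$. $\square$

\medskip
To remove the community modes, we add a term of low rank to the Laplacian $L_t$ at time $t$, as is done in the modularity matrix \cite{Newman}. Define
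\begin{equation}
\mu_a(f)=\frac1{2\bar mt}\sum_{v\in a}k_vf_v,\qquad
\langle f,U_tf\rangle=2\bar mt\;\mu\cdot K\mu,\qquad H_t=L_t+U_t .
\end{equation}
The $n\times n$ matrix $K$ acts as $K_1=c/(1+r)$ on constant vectors, and as a number $K_0\in[0,1]$, chosen below, on vectors with zero sum. We put $\nu=K\mu$ and write $\nu_v$ for the component that belongs to the community of $v$. Thus $(U_tf)_v=k_v\nu_v$.

Fix $0<\lambda<\lambda'<\lambda''<\lambda_*$, and let $Q_t(f)=\langle f,(H_t-\lambda)f\rangle$. Let $W$ be the span of the eigenvectors of $H_t$ with eigenvalues below $\lambda'$, and $P$ the projector onto $W$. By Eq.~(\ref{norm}),
\begin{equation}\label{split}
\|\psi\|_k\lesssim\|\psi\|\quad(\psi\in W),\qquad \|h\|_k^2\lesssim Q_t(h)\quad(h\perp W).
\end{equation}
For $D=\ln N$ or $D=D_1$, call a node \emph{light} if its degree is at most $D$. Let $B(v)$ be the ball of radius $\rho=\lceil\gamma^{-1}\ln D\rceil$ around $v$ in the subgraph of light nodes, where $\gamma>0$ is a small constant. The ball is empty if $v$ is not light. Write $L_B$ for the principal submatrix of $L_t$ on $B=B(v)$, and $e_v$ for the unit vector at $v$.

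\lead{Lemma 4.} Suppose that $t\ge t_0$ and that (a)--(d) hold up to time $t$. For complex $|z|\le\lambda''$, let $g=(L_B-z)^{-1}e_v$, extended by zero, with $g=0$ if $B$ is empty. Then $\|g\|_k\lesssim1$, and $\xi=(H_t-z)g-e_v$ satisfies $\|\xi\|_*\lesssim D^{-1/2}$. Consequently,
\begin{equation}\label{deloc}
\|Pe_v\|^2\lesssim1/D_1\quad\text{for every node }v .
\end{equation}

\lead{Proof.} If $B$ is empty, then $\|\xi\|_*=k_v^{-1/2}$. Otherwise, all nodes of $B$ were born after time $N^\eta$, by (c). By (d), $B$ spans at most one cycle, and no outside node has three edges to $B$. Indeed, either violation, together with paths of a breadth-first tree of $B$, would give a subgraph with $O(\rho)$ edges, minimum degree at least 2, and a node of $B$ with degree at least 3. (The same one-cycle condition is central for random regular graphs \cite{Friedman}.) So Lemma 3 gives $L_B\ge\lambda_*$.

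We use the Combes-Thomas argument \cite{CT}. With $\chi_u=e^{\gamma\,\mathrm{dist}(v,u)}$ on $B$, pairing the equation for $g$ with $\chi^2g$ gives
\[
\cE(\chi g)-(\mathrm{Re}\,z)\|\chi g\|^2=\mathrm{Re}\,g_v+\sum_{u\to w\text{ in }B}(\chi_u-\chi_w)^2\,\mathrm{Re}(\bar g_ug_w).
\]
The left side is at least a constant times $\|\chi g\|_k^2$, and the sum is $O(\gamma^2)\|\chi g\|_k^2$. Hence $\|\chi g\|_k\lesssim1$ for small $\gamma$.

Now $\xi-U_tg$ vanishes on $B$ and equals $-\sum_{u\sim w}g_u$ at $w\notin B$. A light $w$ is adjacent only to the last layer of $B$, so these nodes contribute $O(e^{-2\gamma\rho})$ to $\|\xi-U_tg\|_*^2$. Any other $w$ has $k_w>D$ and at most two edges to $B$, so these contribute $O(1/D)$. Also $\|U_tg\|_*^2\lesssim t^{-1}\sum_{u\in B}k_u\le N^{-1+o(1)}$. This bounds $\xi$.

Finally, take $D=D_1$ and expand $\xi=\sum_jz^j\xi_j$. Cauchy's estimate gives $\|\xi_j\|_*\lesssim D_1^{-1/2}(\lambda'')^{-j}$. An eigenvector $\psi\in W$ with eigenvalue $z$ obeys $\psi_v=-\langle\psi,\xi(z)\rangle$, so $Pe_v=-\sum_jH_t^jP\xi_j$. By Eq.~(\ref{split}), $\|P\xi_j\|\lesssim\|\xi_j\|_*$, and summing a geometric series gives Eq.~(\ref{deloc}). $\square$

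\lead{Lemma 5.} Let $\theta=(m-\omega m')/\bar m\in[0,1]$. Whp $H_{N_c}\ge\lambda-o(1)$ in each of the following cases:

(A) $K_0=c\theta/(1+r\theta)$;

(B) $K_0=0$, $C$ is fixed, and $F(\lambda)>0$.

\lead{Proof.} We first bound the effect of one growth step on $W$, then show that its mean is positive, and finally iterate. Condition on the network at a time $t\ge t_0$ up to which (a)--(d) hold, and use balls with $D=\ln N$. Call the next step \emph{good} if its targets are distinct, no target lies in the ball of another, and none of their balls contains a cycle. We have $\sum_vk_v^2\lesssim t\ln^{13}N$ by (b), each ball has total degree $D^{O(\rho)}$, and (d) bounds the number of short cycles. Therefore
\begin{equation}\label{bad}
\Pr(\text{the step is not good})\le t^{-1}\exp[O((\ln\ln N)^4)]=o(D_1/t).
\end{equation}

Consider a good step. Let $\Gamma$ be the inverse of $H_t-\lambda$ on $W^\perp$, and zero on $W$. Lemma 4 at $z=\lambda$ gives $\Gamma e_v=g-Pg-\Gamma\xi$. By Eqs.~(\ref{split}) and (\ref{deloc}), $\Gamma_{wv}=g_w+o(1)$ for any two targets $v,w$. Here $g_w=0$ for $w\ne v$, and $g_v\le1/\alpha$ by Lemma 3. The Cauchy-Schwarz inequality then yields
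\begin{equation}\label{stiff}
Q_t(h)\ge(\alpha-o(1))\sum_{\text{targets }v}h_v^2\qquad(h\perp W).
\end{equation}

Write a vector on the enlarged network as $(f,x)$, where $x\in\mathbb R^n$ lists the values at the new nodes. In the sums below, $u\to v$ runs over the new edges. Expanding $U_{t+1}$ and dropping a nonnegative square gives
\[
Q_{t+1}(f,x)\ge Q_t(f)+\sum_{u\to v}(x_u-f_v)^2-\lambda|x|^2
+\frac{2t}{t+1}\Big[\sum_{u\to v}(\nu_ux_u+\nu_vf_v)-\bar m\,\mu\cdot\nu\Big].
\]
Split $f=\psi+h$ with $\psi=Pf$, so that $Q_t(f)=Q_t(\psi)+Q_t(h)$. Let $Y(\psi)=\sum_{u\to v}\psi_v^2+|\mu(\psi)|^2$. Since $|\mu(h)|\lesssim t^{-1/2}\|h\|_k$, replacing $\mu(f)$ by $\mu(\psi)$ and $t/(t+1)$ by 1 costs $O(t^{-1/2})[Q_t(h)+|x|^2+Y(\psi)]$. From now on $\mu=\mu(\psi)$.

Apply Eq.~(\ref{stiff}) and minimize over each $h_v$, using
\[
\min_y\big[\alpha y^2+(x_u-\psi_v-y)^2+2\nu_v(\psi_v+y)\big]
=c(x_u-\psi_v)^2+2\nu_v(c\psi_v+rx_u)-r\nu_v^2 .
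\]
The coefficient of $x_u^2$ is then $q_uc-\lambda\ge\alpha$. So the form is uniformly positive definite in the variables $h_v$ and $x_u$, and the error terms change its minimum by only $o(1)Y(\psi)$. Minimizing over $x$, we obtain
\begin{equation}\label{step}
Q_{t+1}(f,x)\ge Q_t(\psi)+\Delta(\psi)-o(1)Y(\psi),
\end{equation}
\begin{equation}\label{Delta}
\Delta(\psi)=\sum_{u\to v}\big(c\psi_v^2+2c\nu_v\psi_v-r\nu_v^2\big)
-\sum_u\frac{\big[\sum_{v:\,u\to v}(c\psi_v-r\nu_v-\nu_u)\big]^2}{q_uc-\lambda}-2\bar m\,\mu\cdot\nu .
\end{equation}
Define $\Delta$ by this formula for every step, good or not. Then $|\Delta(\psi)|\lesssim Y(\psi)$. As operators on $W$, Eqs.~(\ref{deloc}) and (\ref{split}) give $\|Y\|\lesssim1/D_1$ and $\|\E Y\|\lesssim1/t$.

We claim that there is a constant $\varepsilon_0>0$, independent of $\delta$, such that
\begin{equation}\label{drift}
\E\Delta(\psi)\ge\varepsilon_0\|\psi\|^2/t\qquad(\psi\in W).
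\end{equation}
By (a), at a cost $o(\|\psi\|^2/t)$ we may assume two things. An external edge first picks one of the other communities uniformly, and $\mu_a$ is exactly the degree-weighted mean of $\psi$ on community $a$. Let $\sigma_a^2$ be the corresponding variance. Given the communities of the targets, each edge into $a$ contributes $\sigma_a^2[c-c^2/(q_uc-\lambda)]\ge c^2\sigma_a^2$ to $\E\Delta$. The rest is the mean of Eq.~(\ref{Delta}) with each $\psi_v$ replaced by its community mean. Since $\sum_a(\mu_a^2+\sigma_a^2)\gtrsim\|\psi\|^2/t$, it suffices to show that this remaining form in $\mu$ is uniformly positive definite.

That form is invariant under permutations of the communities. So we need only test unit vectors $\mu$ that are constant ($i=1$) or have zero sum ($i=0$). Let $z_1,\dots,z_q$ be the values of $\mu$ at the targets of the new node of community $a$. Since $\sum_a\E\sum_jz_j^2=\bar m$, the form equals
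\begin{equation}\label{form}
\bar m\big[1-r(1+K_i)^2\big]-\sum_a\E\frac{\big[\sum_j\big((c-rK_i)z_j-K_i\mu_a\big)\big]^2}{qc-\lambda}.
\end{equation}
For constant $\mu$ the last term vanishes, because $c-rK_1=K_1$, and the value is $\bar mc^2/(1+r)^2>0$. For $\mu$ with zero sum, an external $z_j$ has mean $-\omega\mu_a$, and its variances sum over $a$ to $1-\omega^2$. In case (B), Eq.~(\ref{form}) therefore equals $cF(\lambda)>0$. In case (A), we have $c-rK_0=c/(1+r\theta)$ and $K_0=\theta(c-rK_0)$. Using $\mathrm{Var}\,X\le m'$, we also have
\[
\sum_a\E\Big[\sum_j(z_j-\theta\mu_a)\Big]^2=(\theta+\omega)^2\,\mathrm{Var}\,X+m'(1-\omega^2)
\le\sum_a\E\sum_j(z_j-\theta\mu_a)^2=\bar m(1-\theta^2).
\]
With $qc-\lambda\ge c/r$, Eq.~(\ref{form}) is thus at least
\[
\frac{\bar m\,[c(1-r\theta^2)-cr(1-\theta^2)]}{(1+r\theta)^2}=\frac{\bar mc^2}{(1+r\theta)^2}>0 .
\]
This proves Eq.~(\ref{drift}).

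Now consider a step that is not good, and suppose that (a)--(d) still hold at time $t+1$. Take a unit vector spanned by eigenvectors of $H_{t+1}$ with eigenvalues below $\lambda$, and restrict it to the old nodes. By Eq.~(\ref{deloc}) at time $t+1$, it loses $O(1/D_1)$ of its squared norm. Its energy $\cE$ does not increase, and the term $U$ changes by $O(t^{-1/2})$. By the min-max principle, each eigenvalue of $H_{t+1}$ below $\lambda$ is at least the corresponding eigenvalue of $H_t$ minus $b/D_1$, for a constant $b$.

Let $\tilde\Delta$ be the operator on $W$ given by $\Delta-o(1)Y$ in a good step and by $-b/D_1$ otherwise. In a good step, $\tilde\Delta^2\lesssim\|Y\|Y$. Together with Eqs.~(\ref{bad}) and (\ref{drift}), this gives
\[
\|\tilde\Delta\|\lesssim1/D_1,\qquad \E\tilde\Delta\ge(\varepsilon_0-o(1))/t,\qquad \|\E\tilde\Delta^2\|\lesssim1/(D_1t).
\]
We iterate with a trace exponential, as in Ref.~\cite{AW}. Let $\beta=\ln^2N$ and $\Phi_t=\mathrm{Tr}\,e^{-\beta(H_t-\lambda)}$, and set $\Phi_t=0$ once any of (a)--(d) has failed. Eigenvalues at or above $\lambda$ contribute at most $N$. For both kinds of step, the min-max principle and the Golden-Thompson inequality $\mathrm{Tr}\,e^{A+B}\le\mathrm{Tr}\,e^Ae^B$ give
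\[
\Phi_{t+1}\le N+\mathrm{Tr}_W\,e^{-\beta(H_t-\lambda+\tilde\Delta)}
\le N+\mathrm{Tr}_W\big[e^{-\beta(H_t-\lambda)}e^{-\beta\tilde\Delta}\big].
\]
Since $\beta/D_1\to0$, we have $e^{-\beta\tilde\Delta}\le1-\beta\tilde\Delta+\beta^2\tilde\Delta^2$, and hence
\[
\E\Phi_{t+1}\le\Big(1-\frac{\varepsilon_0\beta}{2t}\Big)\E\Phi_t+N .
\]
Also $\Phi_{t_0}\le Ne^{\beta\lambda}$, because $H_{t_0}\ge0$. The choice $\delta=e^{-3\lambda_*/\varepsilon_0}$ gives $\E\Phi_{N_c}\le N+N^2$. So whp $\Phi_{N_c}\le N^3$ and (a)--(d) hold, and then $H_{N_c}\ge\lambda-3/\ln N$. $\square$

\lead{Proof of Theorem 1.} From here on $t=N_c$. Put $\Lambda_0=2mnC/(n-1)$. Let $s$ be a vector that takes a constant value $s_a$ on each community $a$, and let $\bar s$ be its mean. By Lemma 2(ii),
\begin{equation}\label{const}
\cE(s)=(1+o(1))\,2m'\omega N_c\sum_{a<b}(s_a-s_b)^2=(1+o(1))\Lambda_0\|s-\bar s\|^2 .
\end{equation}
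Fix a depth $j$. Call an external edge $e$ \emph{isolated} if its neighborhood of depth $2j+1$ is a tree with no other external edge. All but $o(CN)$ external edges are isolated, and their neighborhoods of depth $j$ are disjoint. Let $R_j,R_j'$ be the resistances from the two ends of $e$ to depth $j$, and put $\kappa_e=1/(1+R_j+R_j')$. By Lemma 2(ii),
\begin{equation}\label{sum}
\sum_{e\text{ isolated}}\kappa_e(s_a-s_b)^2=(\kappa^{(j)}+o(1))\Lambda_0\|s-\bar s\|^2 ,
\end{equation}
where $a,b$ are the communities joined by $e$, and the constants $\kappa^{(j)}$ decrease to $\kappa_m$ as $j\to\infty$.

For the upper bound, replace $s$ near each isolated edge by the harmonic function that agrees with $s$ at depth $j$. The energy of that neighborhood becomes $\kappa_e(s_a-s_b)^2$. The change is linear in $s$, has size $O(\max_a|s_a|)$, and affects nodes of total degree $o(N)$. The min-max principle on this $n$-dimensional space gives $\lambda_{n-1}\le(\kappa^{(j)}+o(1))\Lambda_0$.

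For the lower bound, let $\psi$ be a unit eigenvector for $\lambda_1$ with zero sum. Write $\psi=s+h$, where $s_a$ is the degree-weighted mean of $\psi$ on community $a$. Then $\|s\|\le\|\psi\|_k\lesssim1$ and $\mu(h)=0$. Lemma 5(A) and Eq.~(\ref{norm}) give
\[
\|h\|_k^2\lesssim\cE(h)\le2\cE(\psi)+2\cE(s)\lesssim C,
\]
so $\|s-\bar s\|\to1$.

On each side of an isolated edge, take the unit current from its end to depth $j$. Every node has $m$ older neighbors, so the energy of this current is $R_j\le1/(m-1)\le1$. Hence some layer of edges carries energy at most $1/j$. Stop the current just before that layer. It then leaves amounts $I_w$ at nodes $w$, with $\sum_wI_w^2/k_w\le1/j$ by the Cauchy-Schwarz inequality. Join the two stopped currents through $e$, reversing one of them. The resulting unit flow has energy at most $1/\kappa_e$. Its scalar product with the gradient of $\psi$ is $s_a-s_b$ plus the difference of the sums $\sum_wI_wh_w$ on the two sides. Therefore
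\[
\sqrt{\kappa_e}\,|s_a-s_b|\le\cE_e(\psi)^{1/2}+\sqrt{2/j}\;\|h\|_{k,e},
\]
where the subscript $e$ restricts the sums to the neighborhood of depth $j$. Minkowski's inequality and Eq.~(\ref{sum}) now give
\[
\big[(\kappa^{(j)}+o(1))\Lambda_0\big]^{1/2}\le\lambda_1^{1/2}+O\big(\sqrt{C/j}\big).
\]
Letting $N\to\infty$ and then $j\to\infty$ proves the limit in Eq.~(\ref{law}).

It remains to bound $\kappa_m$. A branch from the root through an older neighbor has resistance at most $1+1/(m-1)=m/(m-1)$. A younger neighbor has $m-1$ such branches of its own, so the branch through it has resistance at most $1+m/(m-1)^2$. Thus $1/k_o\le R\le[1+m/(m-1)^2]/k_o$. Under the degree-biased law, $\E(1/k_o)=1/(2m)$, and Jensen's inequality gives the lower bound. For the upper bound, $y=1/k_o+1/k_o'\le2/m$ satisfies $1/(1+y)\le1-my/(m+2)$ and $\E y=1/m$. $\square$

\lead{Proof of Theorem 2.} The matrix $U$ has rank at most $n$ in case (A) of Lemma 5, and rank one in case (B). By interlacing, $\lambda_n\ge\lambda_*-o(1)$, and $\lambda_1\ge\lambda-o(1)$ whenever $\lambda<\lambda_*$ and $F(\lambda)>0$. If $F(\lambda)\ge0$, then $F$ is positive at all smaller arguments, so Eq.~(\ref{crit}) is sufficient. The bound $\lambda_1\le\Lambda_0+o(1)$ follows from Eq.~(\ref{const}), which also holds for fixed $C$.

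For the upper bound on $\lambda_n$, consider a complete $M$-ary tree with levels $0,\dots,j-1$ and edges directed away from the root. Require that each of its nodes sends exactly $M$ edges and receives none from outside the tree. By Eq.~(\ref{forest}), such trees have positive density, and distinct ones are disjoint and nonadjacent. The Alon-Boppana test vector \cite{Nilli}, equal to $r^i$ on level $i$, has Rayleigh quotient $[(j-1)\lambda_*+M]/j$. Taking $n+1$ such trees and letting $j\to\infty$ gives $\lambda_1\le\lambda_n\le\lambda_*+o(1)$.

Let $\Lambda_{\rm loc}$ denote the infimum in Eq.~(\ref{limit}). By Lemma 2(i) and the moment bound, the means, scalar products and energies per node of any finite family of local functions converge to their values on $\cT_C$. Hence $\lambda_1\le\Lambda_{\rm loc}+o(1)$.

Conversely, fix $\varepsilon>0$ and suppose that $\lambda_1\le\lambda_*-\varepsilon$. Let $\psi$ be a unit eigenvector for $\lambda_1$ with zero sum. Take $H$ as in case (A), and let $\hat k$ be the diagonal matrix of degrees. By Lemma 5 and Eq.~(\ref{norm}), the operator $S=\hat k^{-1}(H-\lambda_1)$ is self-adjoint for $\|\cdot\|_k$, with spectrum in a fixed compact subset of $(0,\infty)$. Moreover, $S\psi=\hat k^{-1}U\psi=:s$ is constant on communities, with entries $O(N^{-1/2})$. For any $\zeta>0$, polynomial approximation of $1/x$ gives a polynomial $p$, independent of $N$, with $\|\psi-p(S)s\|_k\le\zeta$.

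The operator $\hat k^{-1}U$ maps bounded vectors to bounded vectors that are constant on communities. So $\sqrt N\,p(S)s$ is a combination, with bounded coefficients, of a fixed finite family of local functions. These are products of $\hat k^{-1}L$ and $\hat k^{-1}$ applied to the indicators of the communities. This combination has energy per node $\lambda_1+O(\zeta)$ and empirical variance $1+O(\zeta)$. The convergence noted above is uniform over bounded coefficients, so $\Lambda_{\rm loc}\le\lambda_1+O(\zeta)+o(1)$. Letting $\zeta\to0$ and then $\varepsilon\to0$ proves Eq.~(\ref{limit}). $\square$

\medskip
We turn to the consequences. Ref.~\cite{Zhou} attributes the linear law to an identity, stated without proof, between $\lambda_1$ and the least eigenvalue of the principal submatrices of $L$ on single communities. This identity fails in general. A constant test vector bounds that eigenvalue by $(1+o(1))2mC$, whereas for $n=2$ and $m=3$ Theorem 1 gives $\lambda_1/(2mC)\to2\kappa_3\ge24/19$.

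The theorems also determine the eigenratio. Since each node sends a bounded number of edges, $|\sum_{u\to v}f_uf_v|\lesssim\sqrt{k_{\max}}\,\|f\|^2$, and so $\lambda_{N-1}=k_{\max}+O(\sqrt{k_{\max}})$. For fixed $C$ with $\Lambda(C)>0$, the eigenratio is therefore asymptotic to $k_{\max}/\Lambda(C)$. In the range of Theorem 1, it is asymptotic to $(n-1)k_{\max}/(2mn\kappa_mC)$.

For the parameters $m=3$ and $n=5$ used in Ref.~\cite{Zhou}, the bounds identify three kinds of behavior. First, Theorem 1 and a diagonal argument give $\Lambda(C)/C\to7.5\,\kappa_3$ as $C\to0$, a number between $4.73$ and $6$. For $C\le0.071$ we have $\Lambda(C)\le7.5\,C<\lambda_*=4-2\sqrt3$, so the communities limit the synchronizability. Second, for $C<1/3$, Eq.~(\ref{crit}) gives
\[
F(\lambda_*)=(1-3C)(3-3\sqrt3)+3C\Big[4-\frac{17}4(\sqrt3-1)\Big],
\]
which is positive for $C\ge0.24$. Hence
\begin{equation}
\Lambda(C)=4-2\sqrt3\approx0.536\qquad\text{for }0.24\le C<1/3 .
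\end{equation}
On this plateau $\lambda_1$ and $\lambda_n$ have the same limit, and more external edges do not raise it. Third, at $C=1/3$ every new node sends four edges and $F(\lambda)=4-17/(8-4\lambda)$. Thus $15/16\le\Lambda(1/3)\le1$, and the limit is discontinuous in $C$. The plateau value is set by rare subtrees, so we expect it to be approached slowly, and we make no claim about a particular finite size.

The same constant appears in the Kuramoto model $\dot\phi_i=\Omega+(\sigma/k_i)\sum_{j\sim i}\sin(\phi_j-\phi_i)$ with a common frequency $\Omega$. Its linearization at the in-phase state is $-\sigma\hat k^{-1}L$. The proof of Theorem 1 applies with $\|\cdot\|_k$ in place of $\|\cdot\|$, and $\|s\|_k^2=(2m+o(1))\|s\|^2$ for vectors that are constant on communities. For $1/N\ll C\ll1$, the slowest phase differences therefore decay at the rate $(1+o(1))\,\sigma n\kappa_mC/(n-1)$.

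In conclusion, we have proved the linear law for the growing community network and identified its coefficient. Each external edge acts with conductance $1/(1+R+R')$, which lowers the usual estimate by the factor $\kappa_m=1-1/m+O(m^{-2})$. Beyond the linear range, $\lambda_1$ has a deterministic limit for every $0<C\le1$, and the explicit condition $F(\lambda_*)\ge0$ guarantees that the communities no longer affect it. We have not found a closed form for $\kappa_m$ or for the onset of the plateau. The abnormal region that Ref.~\cite{Zhou} reports for nonidentical Kuramoto oscillators is a nonlinear question, which our spectral results do not settle.

\end{document}
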